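\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gc}{{\Gamma_c}}
\newcommand{\teta}{\vartheta}
\newcommand{\dt}{\partial_t}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\zzeta}{\boldsymbol{\zeta}}
\newcommand{\ssigma}{\boldsymbol{\sigma}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Hc}{H_{\Gamma}}
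\newcommand{\Vc}{V_{\Gamma}}
\newcommand{\Lc}[1]{L^{#1}_{\Gamma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}

\title{\Large A short existence proof for a temperature-dependent model\\ of adhesive contact with friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bonetti, Bonfanti and Rossi proved the existence of global weak solutions to a PDE system for a thermoviscoelastic body in unilateral contact with a rigid support, in the presence of adhesion and nonlocal Coulomb friction. We give a short, self-contained proof of their theorem under the same hypotheses.

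The proof uses one time-discrete problem and one passage to the limit. The discrete problem is solved on the whole time interval by Schaefer's theorem, without regularizing the constraints on the displacement and on the adhesion parameter. Compactness of the temperatures follows from an elementary inequality for the exponential. Their $\mathrm{BV}$ regularity in time plays no role in the construction: a chain rule shows that every solution has it.
\end{abstract}

\section{Introduction}

This paper concerns a PDE system, introduced by \textsc{Bonetti, Bonfanti \& Rossi} in \cite{BBR}, for a thermoviscoelastic body which is glued to a rigid support and may slide on it with friction. The system is derived in \cite[Sec.~2]{BBR} from \textsc{Fr\'emond}'s theory of adhesion \cite{fre}. The main theorem of \cite{BBR} asserts that its Cauchy problem has a weak solution on any interval $(0,T)$. We prove that theorem, with the same hypotheses and all of its conclusions, by a much shorter argument.

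\paragraph{The PDE system.}
The body occupies a domain $\Omega\subset\R^3$ with outward normal $\nn$. It is clamped on $\Gamma_1$, loaded on $\Gamma_2$, and meets the support on a flat surface $\gc$. The unknowns are the displacement $\uu$ and the temperature $\teta$ of the body, and the fraction $\chi$ of active bonds and the temperature $\teta_s$ of the glue. We write $v_\rN=\vv\cdot\nn$ and $\vv_\rT=\vv-v_\rN\nn$. For $t\in(0,T)$ the equations are
\begin{subequations}\label{system}
\begin{align}
&\dt\ln\teta-\dive\dt\uu-\Delta\teta=h &&\text{in }\Omega,\\
&-\partial_\nn\teta=Q:=k(\chi)(\teta-\teta_s)+\fc'(\teta-\teta_s)\,|\Reg(\eeta)|\,|\dt\uu_\rT| &&\text{on }\gc,\label{defQ}\\
&\dt\ln\teta_s-\dt\lambda(\chi)-\Delta\teta_s=Q &&\text{on }\gc,\\
&-\dive\ssigma=\mathbf f,\qquad \ssigma=K_e\varepsilon(\uu)+K_v\varepsilon(\dt\uu)+\teta\mathbf 1 &&\text{in }\Omega,\\
&-\ssigma\nn\in\chi\uu+\eeta+\fc(\teta-\teta_s)\,|\Reg(\eeta)|\,\mathbf d(\dt\uu),\qquad \eeta\in\partial\phi(u_\rN)\nn &&\text{on }\gc,\\
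&\dt\chi-\Delta\chi+\beta(\chi)+\sigma'(\chi)\ni-\lambda'(\chi)\teta_s-\tfrac12|\uu|^2 &&\text{on }\gc.
\end{align}
\end{subequations}
In addition, $\uu=\mathbf 0$ on $\Gamma_1$ and $\ssigma\nn=\mathbf g$ on $\Gamma_2$, and homogeneous Neumann conditions hold for $\teta$ on $\partial\Omega\setminus\gc$ and for $\teta_s,\chi$ on $\partial\gc$. The monotone graphs $\partial\phi$ and $\beta$ encode constraints such as $u_\rN\le0$ and $0\le\chi\le1$. In the friction law, $\mathbf d$ is the subdifferential of $\vv\mapsto|\vv_\rT|$, that is,
\begin{equation}\label{defd}
\zz\in\mathbf d(\vv)\quad\Longleftrightarrow\quad |\zz|\le1,\quad \zz\cdot\nn=0,\quad \zz\cdot\vv\ge|\vv_\rT|,
\end{equation}
and the operator $\Reg$ smooths the contact reaction $\eeta$, as proposed by \textsc{Duvaut} \cite{duvaut}.

\paragraph{Related literature.}
The frictionless problem is studied in \cite{bbr3} and the isothermal one in \cite{bbr5}. For system \eqref{system}, the only existence proof we know is the original one. It regularizes the logarithm, the contact condition and the initial temperatures. It then solves three auxiliary evolution problems, one of them by the time discretization of \cite{bbr5}, combines them by Schauder's theorem on a short time interval, and prolongs the solution. The regularization is removed with the help of eight a priori estimates. Three of these are derived formally, and their justification calls for a second, viscous, regularization with its own limit passage (see the end of \cite[Sec.~4.3]{BBR}).

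Later papers treat variants of the model. Irreversible adhesion is handled in \cite{bbr7}, again by regularization, a local fixed point and prolongation. Time discretization is used in \cite{bbr8,BCR} for contact models based on the internal energy balance. It is also used, after a Yosida regularization, in \cite{CK} for a phase separation system containing $\dt\ln\teta$.

\paragraph{Analytical difficulties.}
Any proof has to deal with three features of \eqref{system}. The equations control the time derivatives of $\ln\teta$ and $\ln\teta_s$, whereas the coupling terms require compactness of $\teta$ and $\teta_s$. The frictional heat in $Q$ requires strong convergence of the velocities. Finally, $\Reg$ acts on whole trajectories and is not assumed to be causal, so that one cannot simply advance step by step in time.

\paragraph{Our results.}
Theorem \ref{main} below is \cite[Theorem~1]{BBR}. Three observations shorten its proof.
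\begin{enumerate}
\item[1)] After discretization in time, \emph{all} the coupling terms are compact, and what remains is a list of strongly convex minimum problems. Taking the right-hand sides at all time steps as one unknown, we obtain a discrete solution on $(0,T)$ from the a priori estimates and Schaefer's theorem. No auxiliary evolution problem, prolongation, or approximation of $\phi$, $\beta$ or the initial data is needed.
\item[2)] The inequality $4(e^{x/2}-e^{y/2})^2\le(x-y)(e^x-e^y)$ turns convergence of the logarithms in the dual of $H^1$ into strong convergence of the temperatures, and identifies the limit. It replaces the $\mathrm{BV}$ estimates and the Aubin--Lions theorem for measures used in \cite{BBR}.
\item[3)] The time regularity of the temperatures can therefore be proved last. It follows from the chain rule for convex functionals, which even gives absolute continuity.
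\end{enumerate}

The individual ingredients have precedents. The test functions in our estimates and the semicontinuity arguments for the momentum balance come from \cite{BBR,bbr5}, as does the use of the orthogonality between reaction and friction. Evaluating one factor of the adhesive energy at the previous time step is familiar from semi-implicit schemes, cf.\ \cite{RR}, and smoothing the friction law is classical \cite{DL}. Item 2) is a simple instance of the compactness method of \textsc{Alt \& Luckhaus} \cite{AL}; see also \cite{ACM}. The formula behind item 3) is a weighted chain rule of the kind found in \cite{AL,carrillo}. Our contribution is to arrange these ideas so that most of the original construction becomes unnecessary. The proof invokes no result from these papers, only textbook facts.

\paragraph{Plan of the paper.}
Section \ref{s:main} contains the assumptions and the statement. In Section \ref{s:approx} we solve the discrete problem and estimate its solutions, and in Section \ref{s:proof} we let the time step tend to zero.

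\section{Main results}\label{s:main}

\subsection{Setup}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with $\partial\Omega=\overline\Gamma_1\cup\overline\Gamma_2\cup\overline\Gamma_c$. The three parts are disjoint and relatively open, $\Gamma_1$ and $\gc$ have positive area, and $\gc$ is a planar domain with $\mathrm C^2$ boundary. From now on $\nn$ is the \emph{constant} outward normal on $\gc$, so that $v_\rN$ and $\vv_\rT$ make sense for vector fields on all of $\Omega$.

\begin{notation}
We write $L^m(X)$ for $L^m(0,T;X)$, $H^1(X)$ for $H^1(0,T;X)$, and $\Lc m$ for $L^m(\gc)$ or $L^m(\gc;\R^3)$. We set
\[
H=L^2(\Omega),\quad V=H^1(\Omega),\quad \Hc=L^2(\gc),\quad \Vc=H^1(\gc),\quad
\W=\{\vv\in V^3:\ \vv=\mathbf 0\text{ on }\Gamma_1\},
\]
and define $A:\Vc\to\Vc'$ by $\langle A\chi,v\rangle=\int_\gc\nabla\chi\cdot\nabla v$. The space $\Y=H^{1/2}_{00,\Gamma_1}(\gc;\R^3)$ consists of the traces on $\gc$ of the fields in $\W$, with the quotient norm. Thus $\Y'$ is the closed subspace of $\W'$ which annihilates the fields with zero trace on $\gc$.

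We regard $\Theta=(\teta,\teta_s)$ as a single function on the disjoint union $D$ of $\Omega$ and $\gc$, equipped with volume on $\Omega$ and area on $\gc$. Accordingly,
\[
\cH=H\times\Hc=L^2(D),\qquad \cV=V\times\Vc,\qquad [\Psi]=\psi|_\gc-\psi_s\quad\text{for }\Psi=(\psi,\psi_s)\in\cV .
\]
\end{notation}

\paragraph{Useful inequalities.}
The embeddings $\cV\subset\cH\subset\cV'$ and $\Vc\subset\Lc m$, $m<\infty$, are compact, and $H^2(\gc)\subset\Lc\infty$. The trace $V\to\Lc m$ is bounded for $m\le4$ and compact for $m<4$. In particular, densities in $\Lc{4/3}$ define bounded functionals on $V$, $\W$ and $\Vc$. Poincar\'e's inequality gives
\begin{equation}\label{poincare}
\|\Psi\|_\cV\le C\big(\|\nabla\Psi\|_{L^2(D)}+\|\Psi\|_{L^1(D)}\big).
\end{equation}

\paragraph{Linear viscoelasticity.}
The tensors $K_e$ and $K_v$ have entries in $L^\infty(\Omega)$ and the usual symmetries, and are uniformly positive definite on symmetric matrices. By Korn's inequality, the bounded symmetric forms $a(\uu,\vv)=\int_\Omega K_e\varepsilon(\uu):\varepsilon(\vv)$ and $b(\uu,\vv)=\int_\Omega K_v\varepsilon(\uu):\varepsilon(\vv)$ are coercive on $\W$.

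\subsection{Assumptions}

The hypotheses and their numbering are those of \cite{BBR}.

\smallskip\noindent\textbf{Hypothesis (I).} $\fc\in\mathrm C^1(\R)$, $\inf\fc>0$, $\fc'$ is bounded, and $\fc'(x)x\ge0$ for all $x$.

\smallskip\noindent\textbf{Hypothesis (II).} $\phi:\R\to[0,+\infty]$ is convex and lower semicontinuous, and $\phi(0)=0$.

We define the convex, lower semicontinuous functionals
\[
\bphi(\vv)=\int_\gc\phi(v_\rN),\qquad \cM(\vv)=\tfrac12a(\vv,\vv)+\bphi(\vv)\qquad\text{on }\W .
\]
Since $\bphi$ depends only on the trace of $v_\rN$, every $\eeta\in\partial\bphi(\uu)$ annihilates the fields with $v_\rN=0$ on $\gc$. Hence it makes no difference whether $\partial\bphi$ is taken in $\W$ or in $\Y$, and
\begin{equation}\label{normal}
\eeta\in\Y',\qquad \langle\eeta,\vv\rangle=\langle\eeta,v_\rN\nn\rangle\quad\text{for all }\vv\in\W .
\end{equation}

\noindent\textbf{Hypothesis (III).} For some $\nu>0$, the map $\Reg:L^2(\Y')\to L^\infty(\Lc{2+\nu})$ satisfies $\Reg(\eeta_n)\to\Reg(\eeta)$ strongly whenever $\eeta_n\wto\eeta$ weakly.

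In particular, $\Reg$ is bounded on bounded sets. We fix $p\in[3,4)$ with $\frac1p+\frac1{2+\nu}\le\frac34$, so that
\begin{equation}\label{holder}
\text{the product is continuous from $\Lc p\times\Lc p$ and from $\Lc p\times\Lc{2+\nu}$ into $\Lc{4/3}$.}
\end{equation}

\noindent\textbf{Hypothesis (IV).} $\beta=\partial\widehat\beta$, where $\widehat\beta:\R\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous, with domain contained in $[0,+\infty)$. We set $\cB(\chi)=\int_\gc\big(\frac12|\nabla\chi|^2+\widehat\beta(\chi)\big)$ for $\chi\in\Vc$.

\smallskip\noindent\textbf{Hypothesis (V).} $k\ge0$, $\lambda,\sigma\in\mathrm C^1(\R)$, and $k,\lambda',\sigma'$ are Lipschitz continuous on $\R$.

\paragraph{Assumptions on the data.}
The loads $\mathbf f\in L^2(\W')$ and $\mathbf g\in L^2(H^{1/2}_{00,\Gamma_1}(\Gamma_2;\R^3)')$ enter only through $\langle\FF,\vv\rangle=\langle\mathbf f,\vv\rangle+\langle\mathbf g,\vv\rangle$. With $\Theta_0=(\teta_0,\teta_s^0)$, we assume
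\begin{equation}\label{data}
\begin{gathered}
h\in L^2(V')\cap L^1(H),\qquad \FF\in L^2(\W'),\qquad \Theta_0\in L^1(D),\qquad w_0:=\ln\Theta_0\in\cH,\\
\uu_0\in\W,\quad \bphi(\uu_0)<\infty,\qquad \chi_0\in\Vc,\quad \widehat\beta(\chi_0)\in\Lc1 .
\end{gathered}
\end{equation}

\paragraph{Standard tools.}
Here $X$ denotes a Hilbert space.
\begin{enumerate}
\item[(T1)] \emph{Schaefer's theorem} \cite[Thm.~11.3]{GT}. Let $\mathcal T:X\to X$ be continuous and map bounded sets to relatively compact sets. If the solutions of $x=\alpha\mathcal T(x)$, $0\le\alpha\le1$, form a bounded set, then $\mathcal T$ has a fixed point.
\item[(T2)] \emph{Ehrling's inequality.} If $X$ embeds continuously in a Banach space $B$ and $K:X\to Z$ is linear and compact, then $\|Kv\|_Z\le\epsilon\|v\|_X+C_\epsilon\|v\|_B$ for every $\epsilon>0$. So if $v_n$ is bounded in $L^m(X)$ and $v_n\to v$ in $L^m(B)$, with $m=2$ or $\infty$, then $Kv_n\to Kv$ in $L^m(Z)$.
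\item[(T3)] \emph{Closedness and chain rule} \cite[Props.~2.5, 2.16, Lemma~3.3]{brezis}. Let $\cE$ be proper, convex and lower semicontinuous on $X$.

(a) If $v_n\wto v$ in $L^2(X)$, $\zeta_n\wto\zeta$ in $L^2(X')$, $\zeta_n\in\partial\cE(v_n)$ a.e., and $\limsup\int_0^T\langle\zeta_n,v_n-v\rangle\le0$, then $\zeta\in\partial\cE(v)$ a.e.

(b) If $v\in H^1(X)$, $\zeta\in L^2(X')$ and $\zeta\in\partial\cE(v)$ a.e., then $\cE(v)$ is absolutely continuous on $[0,T]$, with derivative $\langle\zeta,\dt v\rangle$.
\item[(T4)] \emph{Elliptic regularity.} If $\zeta\in\partial\cB(\chi)\cap\Hc$, then $\zeta=A\chi+\xi$ with $\xi\in\beta(\chi)$ a.e., and
\[
\|\chi\|_{H^2(\gc)}+\|\xi\|_{\Hc}\le C\big(\|\zeta\|_{\Hc}+\|\chi\|_{\Hc}\big).
\]
Indeed, the resolvents of $A$ do not increase $\int_\gc\widehat\beta$, by Jensen's inequality. Hence \cite[Prop.~2.17]{brezis} shows that $A+\beta$ is maximal monotone in $\Hc$, so that it is the part of $\partial\cB$ in $\Hc$, and that $\|A\chi\|_{\Hc}\le\|\zeta\|_{\Hc}$. The $H^2$ estimate for the Neumann problem in a $\mathrm C^2$ domain does the rest.
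\end{enumerate}

\subsection{Statement of the main result}

The following is the variational formulation of \cite[Sec.~3.3]{BBR}, with the two temperature equations added together. One recovers them by taking $\Psi=(\psi,0)$ and $\Psi=(0,\psi_s)$.

\begin{problem}\label{prob}
Find $\Theta=(\teta,\teta_s)$, $\uu$, $\chi$, $\eeta$, $\mmu$, $\xi$ with
\begin{gather*}
\Theta\in L^2(\cV)\cap L^\infty(L^1(D)),\qquad \ln\Theta\in L^\infty(\cH)\cap H^1(\cV'),\qquad \uu\in H^1(\W),\\
\chi\in L^2(H^2(\gc))\cap L^\infty(\Vc)\cap H^1(\Hc),\qquad \eeta\in L^2(\Y'),\qquad \mmu\in L^2(\Lc2),\qquad \xi\in L^2(\Hc),
\end{gather*}
such that $(\Theta,\uu,\chi)(0)=(\Theta_0,\uu_0,\chi_0)$ and, a.e.\ in $(0,T)$, for all $\Psi\in\cV$ and $\vv\in\W$,
\begin{align}
&\langle\dt\ln\Theta,\Psi\rangle+\int_D\nabla\Theta\cdot\nabla\Psi+\int_\gc Q\,[\Psi]=\int_Df\Psi,\label{eqT}\\
&b(\dt\uu,\vv)+a(\uu,\vv)+\langle\eeta,\vv\rangle+\int_\Omega\teta\dive\vv+\int_\gc\big(\chi\uu+\fc([\Theta])\mmu\big)\cdot\vv=\langle\FF,\vv\rangle,\label{eqU}\\
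&\eeta\in\partial\bphi(\uu),\qquad \mmu=|\Reg(\eeta)|\zz\ \text{ with }\ \zz\in\mathbf d(\dt\uu)\ \text{ a.e.\ on }\gc,\label{incl}\\
&\dt\chi+A\chi+\xi+\sigma'(\chi)=-\lambda'(\chi)\teta_s-\tfrac12|\uu|^2,\qquad \xi\in\beta(\chi)\ \text{ a.e.\ on }\gc.\label{eqC}
\end{align}
Here $Q$ is given by \eqref{defQ} and $f=\big(h+\dive\dt\uu,\ \lambda'(\chi)\dt\chi\big)$.
\end{problem}

\begin{maintheorem}\label{main}
Under Hypotheses (I)--(V) and \eqref{data}, Problem \ref{prob} has a solution. It satisfies $\mmu\in L^\infty(\Lc{2+\nu})$ and
\[
\teta\in\mathrm{BV}(0,T;W^{1,q}(\Omega)')\ \text{ for all }q>3,\qquad
\teta_s\in\mathrm{BV}(0,T;W^{1,q_s}(\gc)')\ \text{ for all }q_s>2 .
\]
In fact, $\teta$ and $\teta_s$ are absolutely continuous on $[0,T]$ with values in these dual spaces.
\end{maintheorem}

\section{Approximation}\label{s:approx}

\subsection{The approximate problem}

\begin{notation}
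Let $\tau=T/N$ with $N\in\mathbb N$. We denote by $X_\tau\subset L^2(X)$ the space of functions which are constant on each interval $((i-1)\tau,i\tau]$, and by $P_\tau$ the operator of averaging over these intervals. It does not increase any $L^m(X)$ norm, and for $v\in L^2(X)$ we have $P_\tau v\to v$ in $L^2(X)$ and a.e.\ in $(0,T)$. The unknowns $w,\uu,\chi$ below are set equal to $w_0,\uu_0,\chi_0$ for $t\le0$, and
\[
\check v(t)=v(t-\tau),\qquad \delta v=(v-\check v)/\tau .
\]
\end{notation}

The discrete counterpart of the chain rule is just the definition of a subgradient:
\begin{equation}\label{dchain}
\delta\big(\cE(v)\big)\le\langle\zeta,\delta v\rangle\qquad\text{if }\zeta\in\partial\cE(v).
\end{equation}
We replace the relation $w=\ln\Theta$ by
\begin{equation}\label{lntau}
\Theta=e^w+\tau w .
\end{equation}
This defines $w=\ln_\tau\Theta$, where $\ln_\tau:\R\to\R$ is smooth, increasing and Lipschitz continuous; it is the Yosida regularization of $\ln$. Consider the Hilbert spaces
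\[
\mathbb U=(\cV\times\W\times\Vc\times\Y')_\tau,\qquad \mathbb G=(\cV'\times\W'\times\Vc')_\tau .
\]
To $U=(\Theta,\uu,\chi,\eeta)\in\mathbb U$ we associate the step functions
\begin{gather*}
r=P_\tau|\Reg(\eeta)|,\qquad \gamma=\fc([\Theta])\,r,\qquad \zz=\frac{\delta\uu_\rT}{\tau+|\delta\uu_\rT|},\\
Q=k(\chi)[\Theta]+\fc'([\Theta])\,r\,|\delta\uu_\rT|,\qquad f=\big(P_\tau h+\dive\delta\uu,\ \lambda'(\chi)\delta\chi\big).
\end{gather*}
By their definitions and Hypotheses (I) and (V),
\begin{equation}\label{signs}
Q\,[\Theta]\ge0,\qquad\gamma\ge0,\qquad|\zz|\le1,\qquad\zz\cdot\nn=0,\qquad \zz\cdot\delta\uu\ge\max\{0,|\delta\uu_\rT|-\tau\}.
\end{equation}
We collect all the coupling terms in the operator $\cN=(\cN_1,\cN_2,\cN_3):\mathbb U\to\mathbb G$,
\begin{align*}
\langle\cN_1(U),\Psi\rangle&=\int_D(f+\Theta)\Psi-\int_\gc Q\,[\Psi],\\
\langle\cN_2(U),\vv\rangle&=\langle P_\tau\FF,\vv\rangle-\int_\Omega\teta\dive\vv-\int_\gc(\chi\uu+\gamma\zz)\cdot\vv,\\
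\cN_3(U)&=-\sigma'(\chi)-\lambda'(\chi)\teta_s-\tfrac12|\check\uu|^2 .
\end{align*}

\begin{problem}[$P_\tau$]
Find $U\in\mathbb U$ which satisfies
\begin{subequations}\label{scheme}
\begin{align}
&\int_D\big(\delta w\,\Psi+\nabla\Theta\cdot\nabla\Psi+\Theta\Psi\big)=\langle G_1,\Psi\rangle\quad\text{for all }\Psi\in\cV,&& w=\ln_\tau\Theta,\label{dT}\\
&b(\delta\uu,\vv)+a(\uu,\vv)+\langle\eeta,\vv\rangle=\langle G_2,\vv\rangle\quad\text{for all }\vv\in\W,&&\eeta\in\partial\bphi(\uu),\label{dU}\\
&\delta\chi+\partial\cB(\chi)\ni G_3\quad\text{in }\Vc',\label{dC}
\end{align}
\end{subequations}
on $(0,T]$, with $G=\cN(U)$.
\end{problem}

The term $\int_D\Theta\Psi$ appears on both sides of \eqref{dT} only to make the left-hand side coercive.

\subsection{The approximate problem: global existence}

\begin{proposition}\label{prop}
There are $\tau_0,C>0$ such that, for all $\tau\le\tau_0$, Problem $(P_\tau)$ has a solution for which \eqref{dC} holds in the form $\delta\chi+A\chi+\xi=\cN_3(U)$, with $\xi\in\beta(\chi)$ a.e., and
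\begin{align}
&\|\Theta\|_{L^2(\cV)\cap L^\infty(L^1(D))}+\|\uu\|_{L^\infty(\W)}+\|\delta\uu\|_{L^2(\W)}+\|\chi\|_{L^\infty(\Vc)}+\|\delta\chi\|_{L^2(\Hc)}\le C,\label{E1}\\
&\|\eeta\|_{L^2(\Y')}\le C,\label{E2}\\
&\|\chi\|_{L^2(H^2(\gc))}+\|\xi\|_{L^2(\Hc)}\le C,\label{E3}\\
&\|w\|_{L^\infty(\cH)}+\|\delta w\|_{L^2(\cV')}\le C.\label{E4}
\end{align}
\end{proposition}

The proof takes up the rest of this section.

\paragraph{Fixed point setup.}
We first keep $\tau$ fixed.

\begin{lemma}\label{l:fix}
For every $G\in\mathbb G$, system \eqref{scheme} has a unique solution $U=\cS(G)\in\mathbb U$, and $\cS$ is Lipschitz continuous. Moreover, $U_n\wto U$ in $\mathbb U$ implies $\cN(U_n)\to\cN(U)$ in $\mathbb G$.
\end{lemma}

\begin{proof}
Let $j_\tau$ be a primitive of $\ln_\tau$. On each time interval, \eqref{scheme} says that $\Theta$, $\uu$, $\chi$ minimize
\begin{gather*}
\tfrac12\|\Theta\|_\cV^2+\tfrac1\tau\int_D\big(j_\tau(\Theta)-\check w\,\Theta\big)-\langle G_1,\Theta\rangle,\\
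\tfrac1{2\tau}b(\uu-\check\uu,\uu-\check\uu)+\cM(\uu)-\langle G_2,\uu\rangle,\qquad
\tfrac1{2\tau}\|\chi-\check\chi\|_{\Hc}^2+\cB(\chi)-\langle G_3,\chi\rangle
\end{gather*}
over $\cV$, $\W$, $\Vc$ respectively. These functionals are proper, lower semicontinuous and strongly convex. So each has a unique minimizer, which is a Lipschitz function of the linear part. Then $\eeta$ is determined by \eqref{dU}, and lies in $\Y'$ by \eqref{normal}. Induction over the $N$ intervals proves the first claim.

Let $U_n\wto U$. On each time interval, $[\Theta_n]$, $\teta_{s,n}$, $\chi_n$, $\delta\chi_n$ and the traces of $\uu_n$, $\check\uu_n$, $\delta\uu_n$ converge strongly in $\Lc p$, and so do Lipschitz functions of them. By Hypothesis (III), $r_n\to r$ in $\Lc{2+\nu}$. The factors $\fc'([\Theta_n])$ and $\zz_n$ are uniformly bounded and converge in measure. By \eqref{holder} and dominated convergence, every surface density in $\cN(U_n)$ therefore converges in $\Lc{4/3}$. As for the bulk terms, $\teta_n\to\teta$ in $H$, and $\dive\delta\uu_n\to\dive\delta\uu$ weakly in $H$, hence strongly in $V'$.
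\end{proof}

Thus $\cN$ and $\cN\circ\cS$ are continuous and map bounded sets to relatively compact sets, and a fixed point $G$ of $\cN\circ\cS$ gives a solution $\cS(G)$ of $(P_\tau)$. In view of (T1), let $U$ solve \eqref{scheme} with $G=\alpha\,\cN(U)$ for some $\alpha\in[0,1]$. The constants below do not depend on $U$, $\alpha$ or $\tau$.

\paragraph{First a priori estimate.}
We test \eqref{scheme} with $(\Theta,\delta\uu,\delta\chi)$ and add. On the right-hand side the terms $\teta\dive\delta\uu$ and $\lambda'(\chi)\teta_s\delta\chi$ cancel, leaving $\alpha$ times
\[
\|\Theta\|_\cH^2+\langle P_\tau h,\teta\rangle+\langle P_\tau\FF,\delta\uu\rangle-\int_\gc\sigma'(\chi)\delta\chi
-\int_\gc\big(Q[\Theta]+\gamma\zz\cdot\delta\uu\big)-\int_\gc\big(\chi\uu\cdot\delta\uu+\tfrac12|\check\uu|^2\delta\chi\big).
\]
The first term is absorbed by the left-hand side, and $Q[\Theta]+\gamma\zz\cdot\delta\uu\ge0$ by \eqref{signs}. Since $\chi\ge0$ by Hypothesis (IV),
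\[
\chi\uu\cdot\delta\uu+\tfrac12|\check\uu|^2\delta\chi\ \ge\ \tfrac12\chi\,\delta(|\uu|^2)+\tfrac12|\check\uu|^2\delta\chi=\tfrac12\delta(\chi|\uu|^2).
\]
We introduce the energy
\[
E=C_0+\int_D\Big(e^w+\frac\tau2w^2\Big)+\cM(\uu)+\cB(\chi)+\|\chi\|_{\Hc}^2+\frac\alpha2\int_\gc\chi|\uu|^2 ,
\]
for which $E(0)\le C$ by \eqref{data}. As $\widehat\beta$ has an affine minorant and $|\Theta|\le e^w+\frac\tau2w^2+\frac T2$, we can fix $C_0$ so that
\begin{equation}\label{coerc}
E\ge1+\|\Theta\|_{L^1(D)}+\tfrac12a(\uu,\uu)+\tfrac12\|\chi\|_{\Vc}^2 .
\end{equation}
Put $\mathcal D=\|\nabla\Theta\|_{L^2(D)}^2+b(\delta\uu,\delta\uu)+\|\delta\chi\|_{\Hc}^2$. By \eqref{lntau}, $\Theta$ is the derivative of the convex function $e^w+\frac\tau2w^2$. Hence \eqref{dchain} yields
\[
\delta E+\mathcal D\le\alpha\langle P_\tau h,\teta\rangle+\alpha\langle P_\tau\FF,\delta\uu\rangle+\int_\gc\big(2\chi-\alpha\sigma'(\chi)\big)\delta\chi .
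\]
By \eqref{poincare} and \eqref{coerc} we have $\|\Theta\|_\cV\le C(\mathcal D^{1/2}+E)$. Young's inequality, the linear growth of $\sigma'$ and $E\ge1$ now give
\begin{equation}\label{gron}
\delta E+\tfrac12\mathcal D\le(P_\tau\omega)\,E,\qquad \omega:=C\big(1+\|h\|_{V'}^2+\|\FF\|_{\W'}^2\big)\in L^1(0,T).
\end{equation}
Choose $\tau_0$ so that $\omega$ has integral at most $\frac12$ on every interval of length at most $\tau_0$. For $\tau\le\tau_0$ we get $E\le(1-\tau P_\tau\omega)^{-1}\check E\le e^{2\tau P_\tau\omega}\check E$, and so $E\le E(0)\exp(2\int_0^T\omega)$. Integrating \eqref{gron} then bounds $\int_0^T\mathcal D$. This proves \eqref{E1}.

\paragraph{Second a priori estimate.}
For $\vv\in\W$, we test \eqref{dU} with $v_\rN\nn\in\W$. The friction term vanishes because $\zz\cdot\nn=0$, and \eqref{normal} gives
\[
\|\eeta\|_{\Y'}\le C\big(\|\delta\uu\|_\W+\|P_\tau\FF\|_{\W'}+\|\teta\|_H+(1+\|\chi\|_{\Hc})\|\uu\|_\W\big).
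\]
Together with \eqref{E1}, this proves \eqref{E2}.

\paragraph{Existence.}
By \eqref{E1} and \eqref{E2}, $U$ ranges in a bounded subset of $\mathbb U$, so $G=\alpha\,\cN(U)$ ranges in a bounded subset of $\mathbb G$. By (T1), Problem $(P_\tau)$ has a solution. From now on $\alpha=1$.

\paragraph{Third a priori estimate.}
By \eqref{E1}, the functions $\sigma'(\chi)$, $\lambda'(\chi)$ and $\check\uu$ are bounded in $L^\infty(\Lc4)$, and $\teta_s$ is bounded in $L^2(\Lc4)$. Hence $\cN_3(U)-\delta\chi\in\partial\cB(\chi)$ is bounded in $L^2(\Hc)$. Now (T4) provides $\xi$ and \eqref{E3}.

\paragraph{Fourth a priori estimate.}
By \eqref{E2} and Hypothesis (III), $r$ is bounded in $L^\infty(\Lc{2+\nu})$. With \eqref{E1}, it follows that $Q$ and $\lambda'(\chi)\delta\chi$ are bounded in $L^2(\Lc{4/3})$. Therefore \eqref{dT} bounds $\delta w$ in $L^2(\cV')$.

Next we test \eqref{dT} with $w=\ln_\tau\Theta\in\cV$. As $\ln_\tau$ is increasing, $\nabla\Theta\cdot\nabla w\ge0$ and $[w]$ has the sign of $[\Theta]$, so that $Q[w]\ge0$ by \eqref{signs}. Thus $\int_Dw\,\delta w\le\int_Dfw$, which implies
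\[
\|w\|_\cH\le\|\check w\|_\cH+\tau\|f\|_\cH,\qquad\text{and so}\qquad \|w\|_{L^\infty(\cH)}\le\|w_0\|_\cH+\|f\|_{L^1(\cH)} .
\]
The last norm is bounded by \eqref{E1}, because $h\in L^1(H)$ and \eqref{E3} bounds $\lambda'(\chi)$ in $L^2(\Lc\infty)$. This proves \eqref{E4} and Proposition \ref{prop}. \qed

\section{Proof of Theorem \ref{main}}\label{s:proof}

We attach the index $\tau$ to the solutions from Proposition \ref{prop} and to the functions built from them. We let $\tau\to0$, passing to subsequences without relabeling.

\paragraph{Compactness.}
Let $(v,X,B)$ be one of $(w,\cH,\cV')$, $(\uu,\W,H^3)$, $(\chi,\Vc,\Hc)$, where $H^3=H\times H\times H$. In each case $X\subset B$ compactly. The piecewise affine interpolants $v_0+\int_0^t\delta v_\tau$ are bounded in $L^\infty(X)\cap H^1(B)$. They differ from $v_\tau$ and $\check v_\tau$ by at most $\tau^{1/2}\|\delta v_\tau\|_{L^2(B)}$ in the norm of $B$. By the Ascoli--Arzel\`a theorem, $v_\tau$ and $\check v_\tau$ converge in $B$, uniformly on $[0,T]$, to some $v\in L^\infty(X)\cap H^1(B)$ with $v(0)=v_0$. Using also \eqref{E1}--\eqref{E4} and (T2), we obtain
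\begin{equation}\label{conv}
\begin{aligned}
&w_\tau\to w\text{ in }L^\infty(\cV'),\qquad \delta w_\tau\wto\dt w\text{ in }L^2(\cV'),\qquad \Theta_\tau\wto\Theta\text{ in }L^2(\cV),\\
&\uu_\tau\wto\uu\text{ and }\delta\uu_\tau\wto\dt\uu\text{ in }L^2(\W),\qquad \uu_\tau(T)\wto\uu(T)\text{ in }\W,\\
&\uu_\tau,\check\uu_\tau\to\uu\text{ in }L^\infty(\Lc p),\qquad \chi_\tau\to\chi\text{ in }L^\infty(\Lc4),\\
&\chi_\tau\wto\chi\text{ in }L^2(H^2(\gc)),\qquad \delta\chi_\tau\wto\dt\chi\text{ and }\xi_\tau\wto\xi\text{ in }L^2(\Hc),\\
&\eeta_\tau\wto\eeta\text{ in }L^2(\Y'),\qquad \zz_\tau\wto^*\zz\text{ in }L^\infty(\gc\times(0,T);\R^3).
\end{aligned}
\end{equation}

We turn to the temperatures. The Cauchy--Schwarz inequality, applied to $\int_y^xe^{t/2}\,\mathrm dt$, gives $4(e^{x/2}-e^{y/2})^2\le(x-y)(e^x-e^y)$. Since $e^{w_\tau}=\Theta_\tau-\tau w_\tau$ and $w_\tau$ is bounded in $L^2(\cH)$, we find
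\[
4\big\|e^{w_\tau/2}-e^{w_{\tau'}/2}\big\|_{L^2(\cH)}^2\le\|w_\tau-w_{\tau'}\|_{L^2(\cV')}\|\Theta_\tau-\Theta_{\tau'}\|_{L^2(\cV)}+C(\tau+\tau')\longrightarrow0
\]
as $\tau,\tau'\to0$. Hence $e^{w_\tau}$ and $\Theta_\tau$ converge in $L^1(D\times(0,T))$ and, along a subsequence, a.e.; their limit must be $\Theta$. Then $w_\tau\to\ln\Theta\in[-\infty,\infty)$ a.e. Fatou's lemma and \eqref{E4} show that $\Theta>0$ a.e., and
\[
w=\ln\Theta
\]
because weak and a.e.\ limits coincide. By \eqref{E1}, $\Theta\in L^\infty(L^1(D))$ and $\Theta_\tau\to\Theta$ in $L^2(L^1(D))$. So (T2) gives
\begin{equation}\label{strongT}
\Theta_\tau\to\Theta\text{ in }L^2(\cH),\qquad [\Theta_\tau]\to[\Theta]\ \text{ and }\ \teta_{s,\tau}\to\teta_s\text{ in }L^2(\Lc p).
\end{equation}

Finally, let $r=|\Reg(\eeta)|$. By Hypothesis (III), $r_\tau-P_\tau r\to0$ in $L^\infty(\Lc{2+\nu})$. Hence $r_\tau(t)\to r(t)$ in $\Lc{2+\nu}$ for a.a.\ $t$, with a uniform bound. By \eqref{holder} and dominated convergence,
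\begin{equation}\label{prod}
y_\tau\to y\text{ in }L^2(\Lc p)\quad\Longrightarrow\quad r_\tau y_\tau\to ry\text{ in }L^2(\Lc{4/3}).
\end{equation}

\paragraph{Passage to the limit in \eqref{dC}.}
By \eqref{conv}, \eqref{strongT} and \eqref{holder}, $\cN_3(U_\tau)$ converges in $L^2(\Lc{4/3})$ to $-\sigma'(\chi)-\lambda'(\chi)\teta_s-\frac12|\uu|^2$. Moreover $\xi\in\beta(\chi)$ a.e., by (T3a) in $\Hc$ and the strong convergence of $\chi_\tau$. This proves \eqref{eqC}.

\paragraph{Passage to the limit in \eqref{dU}.}
Set $\zzeta_\tau=a(\uu_\tau,\cdot)+\eeta_\tau\in\partial\cM(\uu_\tau)$ and $\zzeta=a(\uu,\cdot)+\eeta$, so that $\zzeta_\tau\wto\zzeta$ in $L^2(\W')$. Equation \eqref{dU} reads
\begin{equation}\label{mom}
b(\delta\uu_\tau,\vv)+\langle\zzeta_\tau,\vv\rangle+\int_\gc\gamma_\tau\zz_\tau\cdot\vv=\langle\LL_\tau,\vv\rangle:=\langle P_\tau\FF,\vv\rangle-\int_\Omega\teta_\tau\dive\vv-\int_\gc\chi_\tau\uu_\tau\cdot\vv .
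\end{equation}
By \eqref{conv}--\eqref{prod}, $\LL_\tau$ converges strongly in $L^2(\W')$, and $\gamma_\tau\to\gamma:=\fc([\Theta])r$ strongly in $L^2(\Lc{4/3})$. In the limit we get \eqref{eqU} with $\mmu:=r\zz\in L^\infty(\Lc{2+\nu})$. To prove \eqref{incl}, we test \eqref{mom} twice and integrate over $(0,T)$. Both test functions tend weakly to zero in $L^2(\W)$, so both times the right-hand side tends to zero.

\emph{Test with $\uu_\tau-\uu$.} The friction term is at most $\int_0^T\!\int_\gc\gamma_\tau|\uu_\tau-\uu|$ in modulus. This tends to zero, since $|\uu_\tau-\uu|\wto0$ in $L^2(\Lc4)$ by \eqref{conv}. By \eqref{dchain} and weak lower semicontinuity,
\[
\liminf\int_0^Tb(\delta\uu_\tau,\uu_\tau)\ge\tfrac12b(\uu(T),\uu(T))-\tfrac12b(\uu_0,\uu_0)=\int_0^Tb(\dt\uu,\uu)=\lim\int_0^Tb(\delta\uu_\tau,\uu).
\]
Therefore $\limsup\int_0^T\langle\zzeta_\tau,\uu_\tau-\uu\rangle\le0$. By (T3a), $\zzeta\in\partial\cM(\uu)$, that is, $\eeta\in\partial\bphi(\uu)$, a.e.\ in $(0,T)$.

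\emph{Test with $\delta\uu_\tau-\dt\uu$.} We may now apply (T3b) to $\cM$. With \eqref{dchain} and weak lower semicontinuity, it gives
\[
\liminf\int_0^T\langle\zzeta_\tau,\delta\uu_\tau\rangle\ge\cM(\uu(T))-\cM(\uu_0)=\int_0^T\langle\zzeta,\dt\uu\rangle=\lim\int_0^T\langle\zzeta_\tau,\dt\uu\rangle .
\]
By \eqref{signs} and the strong convergence of $\gamma_\tau$,
\[
\liminf\int_0^T\!\!\int_\gc\gamma_\tau\zz_\tau\cdot(\delta\uu_\tau-\dt\uu)\ge\liminf\int_0^T\!\!\int_\gc\gamma\,\big(|(\delta\uu_\tau)_\rT|-|\dt\uu_\rT|\big)\ge0,
\]
where the last inequality holds because $\vv\mapsto\int_0^T\!\int_\gc\gamma|\vv_\rT|$ is convex and continuous on $L^2(\W)$. It follows that $\limsup\int_0^Tb(\delta\uu_\tau,\delta\uu_\tau-\dt\uu)\le0$. Since $b$ is coercive,
\begin{equation}\label{strongU}
\delta\uu_\tau\to\dt\uu\quad\text{strongly in }L^2(\W).
\end{equation}
The three conditions on $\zz_\tau$ in \eqref{signs} now pass to the limit, and give $\zz\in\mathbf d(\dt\uu)$ by \eqref{defd}. This proves \eqref{incl}.

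\paragraph{Passage to the limit in \eqref{dT}.}
The functions $\fc'([\Theta_\tau])$ are uniformly bounded and converge in measure. So, by \eqref{strongU}, we may take $y_\tau=\fc'([\Theta_\tau])|(\delta\uu_\tau)_\rT|$ in \eqref{prod}. Together with \eqref{conv}, \eqref{strongT} and \eqref{holder}, this shows that $Q_\tau\to Q$ in $L^2(\Lc{4/3})$, with $Q$ as in \eqref{defQ}. Furthermore, $\lambda'(\chi_\tau)\delta\chi_\tau\wto\lambda'(\chi)\dt\chi$ in $L^2(\Lc{4/3})$ by \eqref{conv}. All the other terms are linear, and \eqref{eqT} follows.

\paragraph{Time regularity of the temperatures.}
The remaining assertions do not depend on the equations. Fix $q>3$ and $q_s>2$, and set $\cZ=W^{1,q}(\Omega)\times W^{1,q_s}(\gc)$. Since $\cZ\subset L^\infty(D)$, $V\subset L^6(\Omega)$ and $\Vc\subset\Lc m$ for all $m<\infty$, H\"older's inequality gives
\begin{equation}\label{mult}
\|\Theta\Psi\|_\cV\le C\|\Theta\|_\cV\|\Psi\|_\cZ .
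\end{equation}

\begin{lemma}\label{l:chain}
Let $w\in L^\infty(\cH)\cap H^1(\cV')$ be identified with its representative in $\mathrm C^0([0,T];\cV')$, and suppose that $\Theta:=e^w\in L^2(\cV)$. Then $\Theta(t)\in L^1(D)$ for every $t\in[0,T]$, and
\begin{equation}\label{chain}
\int_D\big(\Theta(t_2)-\Theta(t_1)\big)\Psi=\int_{t_1}^{t_2}\langle\dt w,\Theta\Psi\rangle\qquad\text{for all }\Psi\in\cZ,\ \ 0\le t_1\le t_2\le T.
\end{equation}
\end{lemma}

\begin{proof}
The closed ball $K\subset\cH$ with center $0$ and radius $\|w\|_{L^\infty(\cH)}$ is closed in $\cV'$, so it contains $w(t)$ for every $t$. For $\Psi\ge0$, define on $\cV'$
\[
\cE(v)=\int_De^v\,\Psi\quad\text{if }v\in K,\qquad \cE(v)=+\infty\quad\text{otherwise.}
\]
This functional is proper and convex. Its sublevels are bounded, convex and, by Fatou's lemma, closed in $\cH$. They are thus weakly compact, hence closed in $\cV'$. The inequality $e^v\ge e^w+e^w(v-w)$ shows that $\Theta(t)\Psi\in\cV=\cV''$ belongs to $\partial\cE(w(t))$ for a.a.\ $t$, and $\Theta\Psi\in L^2(\cV)$ by \eqref{mult}. By (T3b) with $X=\cV'$, $\cE(w(t))$ is finite for every $t$ and \eqref{chain} holds. The choice $\Psi=1$ gives $\Theta(t)\in L^1(D)$. A general $\Psi$ is the difference of the nonnegative functions $\Psi+\|\Psi\|_{L^\infty(D)}$ and $\|\Psi\|_{L^\infty(D)}$.
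\end{proof}

We apply the lemma to the limit $w=\ln\Theta$ found above. By \eqref{mult} and \eqref{chain},
\[
\|\Theta(t_2)-\Theta(t_1)\|_{\cZ'}\le C\int_{t_1}^{t_2}\|\dt w\|_{\cV'}\|\Theta\|_\cV ,
\]
and the integrand belongs to $L^1(0,T)$. Hence $\Theta:[0,T]\to\cZ'$ is absolutely continuous, and in particular of bounded variation. Its initial value is $e^{w(0)}=e^{w_0}=\Theta_0$. Theorem \ref{main} is proved. \qed

\end{document}
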